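# A short proof of the limit theorems for unbounded oscillating observables of expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernando and Schindler proved a central limit theorem, a mixing local limit theorem and a first-order Edgeworth expansion for unbounded, heavily oscillating observables of full-branch expanding interval maps. We derive all three from four short lemmas, under weaker hypotheses on the observable. The transfer operators act on a single space of bounded functions and are never differentiated. The Taylor expansion of their leading eigenvalue is read off from the moments of short Birkhoff sums. We also show that two of the original statements need a correction concerning the weight at time zero.

## 1. Introduction

### 1.1. Setting

Let $I=(0,1)$. Let $\psi$ be an interval map with finitely many branches, each extending to a $C^2$ diffeomorphism onto $[0,1]$, and with $|\psi'|\ge\eta>1$. Write $\mathcal H_n$ for the set of inverse branches of $\psi^n$. The open intervals $hI$, $h\in\mathcal H_n$, are the *$n$-cylinders*. They form a family $\mathcal Z_n$ and have length at most $\eta^{-n}$. Integrals and $L^p$ norms refer to Lebesgue measure. The transfer operator is $Lf=\sum_{h\in\mathcal H_1}|h'|\,f\circ h$.

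We use two classical facts about $\psi$; see [BG].

**(D) Bounded distortion.** There is $K$ such that, for all $n$, $h\in\mathcal H_n$ and $x,y\in I$,
$$K^{-1}|hI|\le|h'(x)|\le K|hI|,\qquad |h'(x)-h'(y)|\le K|hI|\,|x-y|.$$

**(E) Exactness.** The map preserves a probability $\mu=\rho\,dx$ with $\rho$ Lipschitz and $\inf\rho>0$. For every $f\in L^1$, we have $L^nf\to\Pi f:=\rho\int f$ in $L^1$.

For $\chi:I\to\mathbb R$ with $\mu(\chi)=0$, put $S_n=\sum_{j<n}\chi\circ\psi^j$. We call $\chi$ *arithmetic* if $\chi+u-u\circ\psi\in t+\tau\mathbb Z$ a.e., for some bounded measurable $u$, real $t$ and $\tau>0$. (For continuous $\chi$ one may instead require this everywhere on the 1-cylinders. Our proof covers both conventions.)

### 1.2. Previous results

Put $D(x)=x(1-x)$. Fernando and Schindler [FS, §2.4] consider continuous $\chi$ with one-sided derivatives such that
$$|\chi|\le CD^{-a},\qquad |\chi'(x\pm)|\le CD(x)^{-b}.\tag{1}$$
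They obtain the central limit theorem (CLT) and the mixing local limit theorem when
$$a<\min\{\vartheta,1/b,1/2\}\cdot\min\{1,\log\eta_-/\log\eta_+\}.$$
Here $\eta_\pm$ are the extreme values of $|\psi'|$, and $\vartheta$ is a Hölder exponent for the derivatives of the inverse branches. They obtain the Edgeworth expansion under a condition of the same kind, which forces $a<1/6$.

Their proof uses the spaces $\mathsf V_{\alpha,\beta,M}$ with norm $\|f\|_M+[D^\alpha f]_\beta$, where
$$[G]_\beta=\sup_{0<\varepsilon\le\varepsilon_0}\varepsilon^{-\beta}\int \operatorname{ess\,osc}\big(G,B_\varepsilon(x)\big)\,dx .$$
It establishes weighted Lasota–Yorke inequalities, compact embeddings, and continuity and differentiability of the twisted transfer operators along a chain of eight such spaces. It then applies a quasi-compactness theorem, the Keller–Liverani theorem [KL], and the abstract limit theorems of Hervé–Pène [HP] and Fernando–Pène [FP].

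The stationary CLT alone follows from classical tools (see §7). We know of no other proof of the two finer theorems for this class. As [HP] stresses, the main difficulty in the spectral method for unbounded observables is the Taylor expansion of the leading eigenvalue. Earlier approaches use a previously established CLT [H1], martingales [H2], chains of spaces [HP, FP], or interpolation spaces [Gou]. A different approach to Edgeworth expansions, for functionals of Bernoulli shifts, is given in [JWZ].

### 1.3. The theorem

Write $\operatorname{osc}_Jf=\sup_{x,y\in J}|f(x)-f(y)|$. Call a measurable function $f$ *regular* if, for some $\theta<1$,
$$\sum_{J\in\mathcal Z_k}|J|\min\{1,\operatorname{osc}_Jf\}=O(\theta^k).\tag{2}$$
Let $\mathfrak N$ and $\mathfrak n$ be the standard normal distribution function and density.

**Theorem.** *Let $\chi$ be real and regular, with $\mu(\chi)=0$ and $\chi\in L^p$ for some $p>2$. Then $\sigma^2=\lim\mu(S_n^2)/n$ exists, and $\sigma>0$ unless $\chi=u-u\circ\psi$ with $u\in L^2$.*

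**(i)** *If $\sigma>0$, then $S_n/(\sigma\sqrt n)$ converges in law to $\mathfrak N$ under every absolutely continuous probability.*

**(ii)** *If $\chi$ is non-arithmetic, then $\sigma>0$, and for every $V\in C_c(\mathbb R)$,*
$$\sup_{\ell\in\mathbb R}\Big|\sigma\sqrt{2\pi n}\int f\cdot V(S_n-\ell)\cdot g\circ\psi^n-e^{-\ell^2/(2n\sigma^2)}\,\mu(g)\int f\int V\Big|\to0\tag{3}$$
*in each of the following cases:*

- *(a) $f$ is bounded and regular, and $g\in L^1$;*
- *(b) $f\in\mathsf V_{\alpha_0,\beta,M}$, and $g\in L^1$ defines by integration an element of $\mathsf V'_{\alpha_1,\beta,M}$, where $0<\alpha_0<\alpha_1<\beta\le1$ and $M\ge1$.*

**(iii)** *If $\chi$ is non-arithmetic and $p>3$, then for every probability $\nu$ with bounded regular density,*
$$\sup_x\Big|\nu\Big(\frac{S_n}{\sigma\sqrt n}\le x\Big)-\mathfrak N(x)-\frac{P(x)}{\sqrt n}\mathfrak n(x)\Big|=o(n^{-1/2}).$$
*Here $P(x)=\frac{\kappa}{6\sigma^3}(1-x^2)-\frac m\sigma$, with $\kappa=\lim\mu(S_n^3)/n$ and $m=\lim\nu(S_n)$.*

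**Every $\chi$ satisfying (1) is regular.** The $k$-cylinders not contained in $[r,1-r]$ have total length at most $2(r+\eta^{-k})$. On the others, $\operatorname{osc}_J\chi\le Cr^{-b}\eta^{-k}$. Taking $r=\eta^{-k/(b+1)}$ gives (2).

Moreover, (1) gives $\chi\in L^p$ for $p<1/a$. So **(i) and (ii) apply whenever $a<1/2$, and (iii) whenever $a<1/3$**, with no condition on $b$, $\vartheta$ or $\eta_\pm$. This includes all the maps and observables in the three theorems of [FS].

### 1.4. Comparison with the printed statements

In [FS], "not a coboundary" must refer to the centred observable. The word "arithmetic" in their Edgeworth theorem is a misprint for "non-arithmetic", which their proof assumes. Two further differences are substantive.

- Their local theorem is printed with the hypotheses on $f$ and $g$ in (b) interchanged. In their notation, $g=U$ and $f=W\,d\overline m/dx$. Case (b) is the order that the operator identity (4) below calls for, and we prove it for all their parameters. Case (a) gives the printed order whenever $f$ is bounded and regular.
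- Their Edgeworth theorem is printed for every absolutely continuous $\nu$. Part (iii) covers $\mu$, all Hölder or BV densities, and all densities in $\mathsf V_{0,\beta,M}$, the first space of their chain.

A correction is necessary in both cases: §6.2 shows that the two printed statements fail even for bounded densities.

### 1.5. What is new

We keep the Nagaev–Guivarc'h framework [HH], and the Fourier inversions in §5 are classical. The simplification comes from three observations.

1. Only $e^{is\chi}$, not $\chi$, has to lie in the Banach space. So one unweighted space suffices (Lemma 1).
2. In an equivalent norm, a fixed power of the twisted operator is close to a rank-one projection. So a Neumann series replaces quasi-compactness and [KL] (Lemma 2).
3. The eigenvalue is an exponentially fast limit of ratios of characteristic functions. This and the trivial bound $\|S_n\|_p=O(n)$ force its Taylor expansion (Lemma 3).

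The third is the main point. It replaces the chain of spaces and all the differentiability estimates. No result of [FS], [FP], [HP] or [KL] is used in proving the Theorem.

## 2. A Lasota–Yorke inequality

Fix $\theta\in[1/\eta,1)$ such that (2) holds for $\chi$ and for the regular weight or density under consideration. Put
$$v_k(f)=\sum_{J\in\mathcal Z_k}|J|\operatorname{osc}_Jf,\qquad \|f\|=\sup_I|f|+\sup_{k\ge0}\theta^{-k}v_k(f).$$
This is a cylinder version of Keller's generalized variation [Ke]. The functions $f:I\to\mathbb C$ with $\|f\|<\infty$ form a Banach algebra $\mathcal B$. It contains BV, since $v_k(f)\le\eta^{-k}\operatorname{Var}f$. We write $E_kf$ for the step function obtained by averaging $f$ over each $k$-cylinder. Thus $|f-E_kf|\le\operatorname{osc}_Jf$ on $J\in\mathcal Z_k$.

Let $L_sf=L(e^{is\chi}f)$. Then
$$L_s^nf=\sum_{h\in\mathcal H_n}|h'|\,(e^{isS_n}f)\circ h,\qquad \int g\,L_s^nf=\int f\,e^{isS_n}\,g\circ\psi^n.\tag{4}$$
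Below, $C$ and $c$ are positive constants that may change from line to line. By invariance of $\mu$, we have $\|S_n\|_p\le Cn$. Together with (D), this gives
$$\|L_s^nf\|_\infty\le K\sum_{J\in\mathcal Z_n}|J|\sup_J|f|\le K\big(\|f\|_1+v_n(f)\big),\tag{5}$$
$$\|L_s^nf-L_t^nf\|_1\le Cn|s-t|\,\|f\|.\tag{6}$$

**Lemma 1.** *For each $R$ there is $C$ such that, for $|s|\le R$, $n\ge0$ and $f\in\mathcal B$,*
$$\|L_s^nf\|\le C\big(\theta^{n/2}\|f\|+\|f\|_1\big).$$
*In particular, these operators are uniformly bounded on $\mathcal B$.*

*Proof.* The $(n+k)$-cylinders are the intervals $hJ$ with $h\in\mathcal H_n$ and $J\in\mathcal Z_k$. By (D), $|hJ|$ is within a factor $K$ of $|hI||J|$. Also, for bounded $F$,
$$\operatorname{osc}_J(|h'|F\circ h)\le K|hI|\big(\operatorname{osc}_{hJ}F+|J|\,\|F\|_\infty\big).$$
Summing over $h$ and $J$ gives
$$v_{n+k}(F\circ\psi^n)\le Kv_k(F),\qquad v_k(L^nF)\le K^2v_{n+k}(F)+K\theta^k\|F\|_\infty.$$
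By (2), $v_k(e^{is\chi})\le C\theta^k$. The first inequality therefore yields
$$v_{n+k}(e^{isS_n}f)\le v_{n+k}(f)+K\|f\|_\infty\sum_{j<n}v_{n+k-j}(e^{is\chi})\le\theta^k\big(\theta^n\|f\|+C\|f\|_\infty\big).$$
The second inequality and (5) now give $\|L_s^nf\|\le C(\theta^n\|f\|+\|f\|_\infty)$. Apply this to $L_s^jf$ and use (5) again:
$$\|L_s^{n+j}f\|\le C\big((\theta^n+\theta^j)\|f\|+\|f\|_1\big).$$
Take $j=n$ or $j=n+1$. ∎

## 3. Small frequencies

The next lemma is usually obtained from [KL]. We instead tune the norm, as Hairer and Mattingly do in their proof of Harris' theorem [HM].

**Lemma 2.** *There are $\delta>0$, $q\in(0,1)$, a continuous $\Lambda:[-\delta,\delta]\to\mathbb C$ with $\Lambda(0)=0$, and uniformly bounded operators $\Pi_s$ with $\Pi_0=\Pi$, such that*
$$\|e^{-n\Lambda(s)}L_s^n-\Pi_s\|\le Cq^n\qquad(|s|\le\delta).$$

*Proof.* We have $\|f-E_kf\|_1\le\theta^k\|f\|$, and $E_k$ has finite rank. So the convergence in (E) is uniform on the unit ball of $\mathcal B$. Put $A=L_s^N-\Pi$ with $|s|\le1$. By (6) and Lemma 1,
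$$\|Af\|_1\le(\varepsilon_N+CN|s|)\|f\|,\qquad\|Af\|\le C(\theta^{N/2}\|f\|+\|f\|_1),$$
where $\varepsilon_N\to0$. In the equivalent norm $\|f\|_*=\|f\|_1+\varepsilon\|f\|$, this gives
$$\|A\|_*\le C\varepsilon+C\theta^{N/2}+(\varepsilon_N+CN|s|)/\varepsilon.$$
Choose $\varepsilon$, then $N$, then $\delta$, so that $\|\rho\|_*\le2$ and $\|A\|_*\le10^{-3}$ for $|s|\le\delta$. Then also $\|\Pi\|_*\le2$.

On the set $\{|z|\ge\frac12,\ |z-1|\ge\frac14\}$, the resolvent
$$(z-\Pi)^{-1}=\frac{\Pi}{z-1}+\frac{1-\Pi}z$$
has $*$-norm at most $14$. By the Neumann series, $(z-L_s^N)^{-1}$ exists there and differs from it by less than $1$.

Integrating around $|z-1|=\frac14$ gives a Riesz projection $\Pi_s$ with $\|\Pi_s-\Pi\|_*\le\frac14$. Projections at distance less than $1$ have equal rank, so $\Pi_s$ has rank one. It commutes with $L_s$, so $L_s\Pi_s=\lambda(s)\Pi_s$, where $|\lambda(s)|^N\ge\frac34$. Integrating around $|z|=\frac12$ gives $\|L_s^{Nj}(1-\Pi_s)\|\le C2^{-j}$. Hence
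$$\|\lambda(s)^{-n}L_s^n-\Pi_s\|\le Cq^n,\qquad q=(2/3)^{1/N}.$$

Finally, $|\int\Pi_s\rho-1|\le\frac12$. So $\lambda(s)$ is the uniform limit of the continuous functions $\mu(e^{isS_{n+1}})/\mu(e^{isS_n})$. Thus $\lambda$ is continuous and $\lambda(0)=1$, and then $\Pi_0=\Pi$ by (E). Let $\Lambda$ be the continuous logarithm of $\lambda$ vanishing at $0$. ∎

For $f\in\mathcal B$ and $g\in L^1$, it follows that
$$\int g\,L_s^nf=e^{n\Lambda(s)}\big(\gamma(s)+O(q^n)\big),\qquad \gamma(0)=\mu(g)\int f.\tag{7}$$
Here $\gamma(s)=\int g\,\Pi_sf$ is continuous, being a uniform limit of continuous functions.

So far $\Lambda$ and $\gamma$ are only continuous. Their Taylor expansions come from the next lemma, which involves no dynamics. Its mechanism is that of Bernstein's inverse theorem in approximation theory.

**Lemma 3.** *Let $d\ge1$ be an integer and $d<p<d+1$. Let $Y_n$ be real random variables with $\mathbb E|Y_n|^p\le Cn^p$. Suppose that, uniformly for $s$ near $0$,*
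$$\mathbb E e^{isY_n}=e^{n\Lambda(s)+\Gamma(s)}\big(1+O(q^n)\big),$$
*where $0<q<1$, and $\Lambda,\Gamma$ are continuous and vanish at $0$. Put $K_n(s)=\sum_{j=1}^d\kappa_j(Y_n)(is)^j/j!$, where $\kappa_j$ is the $j$-th cumulant.*

*Then there are polynomials $A,B$ of degree at most $d$ such that $K_n=nA+B+o(1)$ coefficientwise and, for every $p'<p$,*
$$\Lambda(s)=A(s)+O(|s|^{p'}),\qquad\Gamma(s)=B(s)+O(|s|^{p'}).$$

*Proof.* The variables $Y_n/n$ have bounded $p$-th moments. So Taylor's formula gives $\log\mathbb Ee^{isY_n}=K_n(s)+O(|ns|^p)$ for $|s|\le c/n$. For large $n$ and such $s$, therefore,
$$n\Lambda(s)+\Gamma(s)=K_n(s)+O(|ns|^p+q^n).$$
No multiple of $2\pi i$ appears, because all the logarithms involved are continuous and vanish at $0$.

Put $A_n=K_{n+1}-K_n$ and $B_n=K_n-nA_n$. Comparing the estimates for $n$ and $n+1$ gives
$$|\Lambda(s)-A_n(s)|+|\Gamma(s)-B_n(s)|\le Cn^{p+1}(|s|^p+q^n),\qquad|s|\le \frac c{n+1}.\tag{8}$$
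In particular, $A_{n+1}-A_n$ and $B_{n+1}-B_n$ are $O(n^{p+1}q^n)$ on the interval $|s|\le q^{n/p}$. They are polynomials of degree at most $d$. Rescaling that interval to $[-1,1]$ shows that their coefficients are $O(n^{p+1}q^{n(1-d/p)})$.

Since $d<p$, we get $A_n\to A$ and $B_n\to B$ exponentially fast. Hence $K_n=nA_n+B_n=nA+B+o(1)$.

For small $s\ne0$, take $n=\lceil\log^2|s|\rceil$ in (8). All terms exponentially small in $n$ are then $O(|s|^p)$, and $n^{p+1}|s|^p=O(|s|^{p'})$. ∎

By (7) with $g=1$, Lemma 3 applies to $S_n$ under any probability $\nu$ with density in $\mathcal B$. We take $\Gamma=\log\gamma$ near $0$, and decrease $p$ if necessary. For $\nu=\mu$ the first cumulant vanishes, so $d=2$ gives
$$\mu(S_n^2)=n\sigma^2+O(1),\qquad\Lambda(s)=-\tfrac12\sigma^2s^2+o(s^2).\tag{9}$$
If $p>3$, take $d=3$, first for $\mu$ and then for $\nu$. The polynomial $A$ is determined by $\Lambda$, so it is the same in both cases. Thus the limits $\kappa$ and $m$ exist and, for some $p'\in(3,4)$,
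$$\Lambda(s)=-\tfrac12\sigma^2s^2+\tfrac16\kappa(is)^3+O(|s|^{p'}),\qquad\Gamma(s)=ims+O(s^2).\tag{10}$$

## 4. The other frequencies

**Lemma 4.** *If $\chi$ is non-arithmetic, then $\|L_s^n\|\to0$ exponentially fast, uniformly for $s$ in compact subsets of $\mathbb R\setminus\{0\}$.*

*Proof.* Fix $s\ne0$. By Lemma 1, the spectral radius of $L_s$ is at most $1$. Suppose it equals $1$. Boundary points of the spectrum are approximate eigenvalues. So there are $z$ with $|z|=1$ and $f_j$ with $\|f_j\|=1$ such that $\|L_sf_j-zf_j\|\to0$.

Pass to a subsequence along which $E_nf_j$ converges to a step function $g_n$, for each $n$. Applying (5) to $f_j-E_nf_j$ gives
$$\limsup_j\|f_j-z^{-n}L_s^ng_n\|_\infty\le K\theta^n.$$
So $f_j$ converges uniformly to some $f$ with $L_sf=zf$. If $\chi$ is continuous, so is each $L_s^ng_n$, and hence so is $f$. Lemma 1 gives $1\le C(\theta^{n/2}+\|f\|_1)$ for all $n$, so $\|f\|_1>0$.

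Now $|f|\le L|f|$, and the two sides have the same integral. Hence $L|f|=|f|$, and (E) gives $|f|=\|f\|_1\rho>0$. Thus equality holds in the triangle inequality for
$$zf=\sum_{h\in\mathcal H_1}|h'|\,(e^{is\chi}f)\circ h,$$
so every term has the same argument as the sum. With $u=\arg f\in[0,2\pi)$, this says
$$s\chi+u-u\circ\psi\in\arg z+2\pi\mathbb Z.$$
These relations hold a.e., and everywhere on the 1-cylinders if $\chi$ is continuous. This contradicts non-arithmeticity. Therefore $\|L_s^n\|\to0$.

For $|t-s|\le1$, Lemma 1 applied to $L_t^nf$, together with (6), gives
$$\|L_t^{2n}\|\le C\big(\theta^{n/2}+\|L_s^n\|+n|t-s|\big).$$
For one large $n$, this is at most $\frac12$ for all $t$ near $s$. Compactness finishes the proof. ∎

## 5. Proof of the Theorem

### The variance and part (i)

By (9), $\sigma^2$ exists. If $\sigma=0$, then $S_n$ is bounded in $L^2(\mu)$ and has a weak limit point $u$. We have $S_n-S_n\circ\psi=\chi-\chi\circ\psi^n$, and $\chi\circ\psi^n\to0$ weakly by mixing. Hence $\chi=u-u\circ\psi$.

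If $\sigma>0$, then (7) and (9) give, for $f\in\mathcal B$ and $g\in L^1$,
$$\int g\,L^n_{t/(\sigma\sqrt n)}f\longrightarrow e^{-t^2/2}\mu(g)\int f.\tag{11}$$
For $g=1$, this extends by density to all $f\in L^1$. Lévy's continuity theorem gives (i).

### Part (ii)

If $\sigma$ were $0$, then (9) would give $|\mu(e^{isS_n})|\ge\frac12$ for some small $s\neq0$ and all $n$. This contradicts Lemma 4, so $\sigma>0$.

Fix $R$. Lemma 2, (9) and Lemma 4 give $\|L_s^n\|\le Ce^{-cns^2}$ for $|s|\le R$. Using Lemma 1 for the first $\lfloor n/2\rfloor$ steps, we obtain
$$\|L_s^nf\|_\infty\le Ce^{-cns^2}\big(\|f\|_1+\theta^{n/4}\|f\|\big),\qquad|s|\le R.\tag{12}$$

We prove (3), for every $g\in L^1$, with $f$ replaced in the first integral by any sequence $f_n\in\mathcal B$ such that
$$f_n\to f\text{ in }L^1,\qquad\theta^{n/4}\|f_n\|\to0.\tag{13}$$
Case (a) is $f_n=f$. Case (b) follows by a truncation, given in §6.1.

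Put $\Phi_n(s)=\int g\,L_s^nf_n$. By (12), $|\Phi_n(s)|\le Ce^{-cns^2}$ for $|s|\le R$. Also, $\Phi_n(t/(\sigma\sqrt n))$ has the limit in (11). To see this, take $\tilde f\in\mathcal B$ close to $f$ in $L^1$, and apply (11) to $\tilde f$ and (12) to $f_n-\tilde f$.

First let $V$ be continuous and integrable, with $\widehat V(s)=\int e^{-isx}V(x)\,dx$ supported in $[-R,R]$. By Fourier inversion, the first term in (3) equals
$$\frac1{\sqrt{2\pi}}\int(\widehat V\Phi_n)\Big(\frac t{\sigma\sqrt n}\Big)\,e^{-it\ell/(\sigma\sqrt n)}\,dt.$$
By dominated convergence, the first factor of the integrand tends in $L^1(dt)$ to $e^{-t^2/2}\mu(g)\int f\int V$. This proves (3) for such $V$.

For $V\in C_c(\mathbb R)$ we use the usual sandwich argument (cf. [Br, Ch. 10]). By linearity, assume that $V$ is real and $f_n,g\ge0$. The Fejér kernel $F_T(x)=(1-\cos Tx)/(\pi Tx^2)$ has compactly supported Fourier transform, and $(1+x^2)|V*F_T-V|\to0$ uniformly as $T\to\infty$. Moreover,
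$$H(x):=F_1(x)+F_1(x+\pi)\ge c/(1+x^2).$$
So, given $\varepsilon>0$, for large $T$ we have
$$V*F_T-\varepsilon H\le V\le V*F_T+\varepsilon H.$$
Both bounds satisfy (3), and their integrals differ by $4\varepsilon$. Let $\varepsilon\to0$.

### Part (iii)

Put $G_n=\mathfrak N+P\mathfrak n/\sqrt n$. Its Fourier–Stieltjes transform is
$$\xi_n(t)=e^{-t^2/2}\Big(1+\frac{Q(t)}{\sqrt n}\Big),\qquad Q(t)=\frac{m\,it}\sigma+\frac{\kappa(it)^3}{6\sigma^3}.$$
Write $s=t/(\sigma\sqrt n)$. The derivatives $G_n'$ are uniformly bounded, so Esseen's smoothing inequality [Fe, XVI.3] bounds the supremum in (iii) by
$$\frac1\pi\int_{|t|\le R\sigma\sqrt n}\big|\nu(e^{isS_n})-\xi_n(t)\big|\frac{dt}{|t|}+\frac{C_0}{R\sqrt n},$$
with $C_0$ independent of $R$ and $n$. It suffices to show that the integral is $o(n^{-1/2})$ for each $R$.

The range $\delta\le|s|\le R$ contributes an exponentially small amount, by Lemma 4. The range $|t|\le n^{-2}$ contributes $O(n^{-3/2})$, because both functions are $1+O(\sqrt n|t|)$.

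On the remaining range, (7) lets us replace $\nu(e^{isS_n})$ by $e^{n\Lambda(s)+\Gamma(s)}$ at a total cost of $O(q^n\log n)$. Write $n\Lambda(s)+\Gamma(s)=-t^2/2+z$. By (10), with $\delta$ small enough,
$$z=\frac{Q(t)}{\sqrt n}+O(n|s|^{p'}+s^2),\qquad|z|\le C\,\frac{|t|+|t|^3}{\sqrt n}\le\frac{t^2}4+C.$$
Since $|e^z-1-z|\le|z|^2e^{|z|}$, it follows that
$$|e^{-t^2/2+z}-\xi_n(t)|\le Cn^{1-p'/2}(t^2+t^6)e^{-t^2/4}.$$
This contributes $O(n^{1-p'/2})=o(n^{-1/2})$. ∎

## 6. The weight at time zero

### 6.1. Case (b) of part (ii)

The spaces of [FS] enter only here, in order to match their class of weights.

Put $G=D^{\alpha_0}f$. Since $[G]_\beta<\infty$, the function $G$ is essentially bounded. Replace its real and imaginary parts by their pointwise essential upper limits. This changes $G$ only on a null set, and its oscillation on open intervals is then controlled by the essential oscillation. A $k$-cylinder lies in $B_{\eta^{-k}}(x)$ for each of its points $x$, so $v_k(G)=O(\eta^{-\beta k})$. Taking $\theta\ge\eta^{-\beta}$, we have $G\in\mathcal B$. The same argument shows that elements of $\mathsf V_{0,\beta,M}$ are bounded and regular.

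Let $r_n=e^{-\sqrt n}$ and $f_n=f\,\mathbf 1_{\{D\ge r_n\}}$. This is $G$ times a function of BV norm $O(r_n^{-\alpha_0})$, so (13) holds. Since $V$ is bounded, it remains to prove that
$$\int|g|\,L^n|f-f_n|=o(n^{-1/2}).\tag{14}$$
Call $h\in\mathcal H_n$ *outer* if $J=hI$ has $0$ or $1$ as an endpoint, and *inner* otherwise.

*Inner branches.* Let $J_j$ be the $j$-cylinder with endpoint $0$, and take the largest $j<n$ with $J\subset J_j$. By (D),
$$\operatorname{dist}(J,0)\ge|J_{j+1}|\ge c|J_j|\ge c|J|.$$
The same holds at $1$, so $\sup_JD\le C\inf_JD$. Since $|f-f_n|\le Cr_n^{\alpha_1-\alpha_0}D^{-\alpha_1}$, the inner branches contribute at most
$$Cr_n^{\alpha_1-\alpha_0}\|g\|_1\int D^{-\alpha_1}=o(n^{-1/2}).$$

*The two outer branches.* By (D), $D\circ h\ge c|J|D$. So $w=D^{\alpha_1}(D\circ h)^{-\alpha_0}$ satisfies
$$|w|\le C|J|^{-\alpha_0},\qquad|w'|\le C|J|^{-\alpha_0}D^{\alpha_1-\alpha_0-1},$$
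and has BV norm $O(|J|^{-\alpha_0})$. A change of variables gives $[G\circ h]_\beta\le C|J|^{\beta-1}$. Hence
$$[D^{\alpha_1}\cdot f\circ h]_\beta=[w\cdot G\circ h]_\beta\le C|J|^{\beta-\alpha_0-1}.$$
Also, $\|f\circ h\|_M$ is $O(|J|^{-1/M})$ if $M>1$, and $O(|J|^{-\alpha_0})$ if $M=1$. So the norm of $|J|\,f\circ h$ in $\mathsf V_{\alpha_1,\beta,M}$ is exponentially small in $n$. Consequently
$$F=\sum_{n\ge1}n\sum_{h\in\mathcal H_n\text{ outer}}|hI|\,|f\circ h|$$
has finite norm in that space, and $Fg$ is integrable by hypothesis. The outer branches contribute at most $Kn^{-1}\int F|g|$ to (14). This completes the proof of the Theorem. ∎

### 6.2. Some regularity at time zero is necessary

Take any $\chi$ as in (ii), and put $A_n=\{|S_n|\le1\}$. By (i), $|A_n|\to0$. Choose $n_k\to\infty$ with $\sum_k|A_{n_k}|<\frac12$. Let $E=I\setminus\bigcup_kA_{n_k}$, $f=\mathbf 1_E/|E|$ and $\nu=f\,dx$. Then
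$$\nu(|S_{n_k}|\le1)=0\quad\text{for all }k.$$

So (3) fails for $g=1$, $\ell=0$ and any nonzero continuous $V\ge0$ supported in $[-1,1]$. Yet $1\in\mathsf V_{\alpha_0,\beta,M}$, and the bounded function $f$ lies in $\mathsf V'_{\alpha_1,\beta,M}$. These are the hypotheses printed in [FS].

Likewise, $\nu$ admits no first-order Edgeworth expansion. Any such expansion would give $\nu(-1<S_n\le1)\sim2/(\sigma\sqrt{2\pi n})$.

## 7. Remarks

**The stationary CLT alone.** For this part, the classical approximation method (cf. [IL, Ch. 18]) is enough, and we claim no novelty. The operator $\mathcal Pf=L(\rho f)/\rho$ is a contraction of $L^2(\mu)$. Gordin's theorem [Gor] says that $\sum_n\|\mathcal P^n\chi\|_2<\infty$ implies the CLT under $\mu$, with $\sigma=0$ only for $L^2$ coboundaries. We also have the classical bound $\|\mathcal P^nf-\mu(f)\|_\infty\le Cq^n\operatorname{Lip}f$, which follows from Lemma 2 at $s=0$.

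Assume (1) with $a<1/2$ and $b>0$. Let $\chi_r$ be the continuous function equal to $\chi$ on $[r,1-r]$ and constant on either side. Then $\operatorname{Lip}\chi_r\le Cr^{-b}$ and $\|\chi-\chi_r\|_2\le Cr^{1/2-a}$. So
$$\|\mathcal P^n\chi\|_2\le C(r^{1/2-a}+q^nr^{-b}),$$
which is summable for $r=q^{n/(2b)}$.

**Examples.** In both examples the observable is centred, and the non-degeneracy hypotheses of the Theorem are assumed, as in [FS].

For $x^{-a}\sin(1/x)$ and the doubling map, [FS] requires $a<\sqrt2-1$ for (i) and (ii), and $a<\sqrt{7/6}-1\approx0.08$ for (iii). We require $a<1/2$ and $a<1/3$.

The map $x\mapsto\cot\pi x$ conjugates the doubling map to the Boolean-type map $t\mapsto\frac12(t-1/t)$. Fix $0<u<1$, and consider the real part, imaginary part or modulus of $\zeta(u+i\cot\pi x)$. These functions are regular, because $\zeta'(u+it)$ grows polynomially. By the convexity bound $\zeta(u+it)=O(|t|^{(1-u)/2+\varepsilon})$, they lie in $L^p$ for $p<2/(1-u)$. So (i) and (ii) apply throughout the critical strip, whereas [FS] requires $u>3-2\sqrt2$. Part (iii) applies for $u>1/3$. This includes the critical line, where [FS] obtains it only conditionally.
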